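\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Limit shapes of barrier trees of spin-glass landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The barrier tree of an energy landscape records the order in which its valleys merge as the energy is raised. Enumerations of systems with up to 22 spins have indicated that the barrier trees of Ising $p$-spin models are strongly unbalanced. Here we determine their shape when the number $N$ of spins is large. For every fixed $p\ge2$ we prove that all but a fraction $e^{-c\sqrt N}$ of the $n$ leaves are attached directly to a single path. Consequently the imbalance tends to $1$ and the average leaf height is asymptotic to $n/2$. We then ask whether the random energy model behaves in the same way, and find that it does not: its imbalance tends to an explicit constant close to $0.90$. We conclude that the limiting imbalance cannot tell one finite $p$ from another, but that it separates all of them from the random energy model.
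\end{abstract}

\section{Introduction}

Energy landscapes provide a common language for spin glasses, biopolymers and combinatorial optimization. Since they are too large to be inspected, they are often summarized by a \emph{barrier tree}, in which the local minima are joined at the lowest energies that allow a passage between them \cite{Nemoto,Vertechi,Becker,Flamm}. Hordijk, Fontanari and Stadler \cite{HFS} proposed to classify landscapes by the shape of this tree, using statistics from phylogenetics \cite{Colless,KS}. They enumerated $p$-spin landscapes with $p=2,3$ and the random energy model (REM) for $N\le22$. Their data suggested that the average leaf height $H$ is proportional to the number $n$ of leaves, with a law common to all three models. They also suggested that the imbalance $C$ distinguishes the models while eventually approaching $1$.

To our knowledge, none of these statements has been proved. The mean number of local minima was computed long ago \cite{BM,GM} and is now known rigorously \cite{ADLO,MW}, and second moment methods have established the existence of strongly stable states \cite{DGZ,MSS}. Barriers have been examined numerically \cite{Burda}, and it has been argued that they are very small for typical solutions of the TAP equations \cite{AM}. However, neither a count of the minima nor a bound on their barriers determines the shape of the tree. One must also know \emph{which} valley each minimum joins.

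In this contribution we show that, for every finite $p$, almost all minima join the same valley, and do so one at a time. This gives the limits of four of the five statistics of \cite{HFS}, with an error bound. For the REM we obtain different limits. Thus the linear growth of $H$ holds in every case, but its coefficient is not universal, and $C$ does not tend to $1$ for the REM.

Several of our tools are borrowed. We condition on a given configuration being a minimum, as in the planting method \cite{AC}. Near that minimum we lower paths by an argument of discrete Morse theory \cite{BB}. Far from it we use the orthogonal increments of Subag \cite{Subag}, in the message passing form of \cite{Montanari,EMS}, together with the stability of such iterations \cite{GJ}. What has to be added is a way of starting the iteration from a typical minimum and erasing all memory of that minimum without ever returning to its energy.

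A word of caution is needed. The statistics give every leaf the same weight, so they are governed by the most numerous minima. Our results say nothing about the rare deep valleys that control equilibrium at low temperature.

Sections \ref{s:land} and \ref{s:tree} introduce the landscapes and their trees, and section \ref{s:res} states the results. The theorem for finite $p$ is proved in sections \ref{s:count}--\ref{s:plans}, and the REM is treated in section \ref{s:rem}. The last section summarizes our conclusions.

\section{Energy landscapes and local fields}\label{s:land}

Fix $p\ge2$. For $s\in\{-1,1\}^N$ the $p$-spin energy \cite{Derrida,GM} is
\[
H_p(s)=-\sqrt{p!/N^{p-1}}\sum_{|e|=p}J_e s_e,\qquad s_e=\prod_{i\in e}s_i,
\]
where the $J_e$ are independent standard Gaussians. The overall factor has no effect on the shape of the tree. In the REM the $2^N$ energies are independent, with a common continuous law. We write $d(s,t)$ for the Hamming distance and $s^i$ for the neighbor of $s$ with spin $i$ reversed. A path is a sequence of neighbors.

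Define the local fields
\[
X_i(s)=\binom{N-2}{p-1}^{-1/2}\sum_{e\ni i}J_es_e .
\]
Then $H_p(s^i)-H_p(s)=(2\sqrt p+o(1))X_i(s)$, and $s$ is a local minimum when all its fields are positive. The covariance matrix of the fields is $I+\gamma\mathbf 1\mathbf 1^T$, with $\gamma=(p-1)/(N-p)$. Hence they are independent $\mathcal N(h,1)$ variables given a common mean $h\sim\mathcal N(0,\gamma)$; see also \cite{MW}. If $\phi$ and $\Phi$ are the normal density and distribution function, the probability of a local minimum is $\pi_N=\E\,\Phi(h)^N$.

Define $\mu>0$ and the related constants by
\begin{equation}\label{e:mu}
\frac{\mu\Phi(\mu)}{\phi(\mu)}=p-1,\qquad \lambda=\frac{\mu}{p-1},\qquad m=\mu+\lambda,\qquad \ell=-\ln\Phi(\mu).
\end{equation}
Laplace's method gives $\pi_N=e^{-\alpha N+o(N)}$, where $\alpha=\ell+\lambda\mu/2<\ln2$.

Throughout, $c$ and $c'$ are positive constants that may change from line to line. An event is \emph{exponentially likely} if it fails with probability at most $e^{-cN}$. Let $\Prob_\sigma$ be the law of the couplings conditioned on $\sigma$ being a local minimum. Under $\Prob_\sigma$ it is exponentially likely that $h$ lies in any given neighborhood of $\mu$. Given $h$, the fields at $\sigma$ are independent truncated Gaussians. Their limiting law is that of
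\[
X\sim\mathcal N(\mu,1)\ \text{conditioned on }X>0,\qquad \E X=m .
\]
It is therefore exponentially likely that $\sum_iX_i(\sigma)^2\le c'N$ and that $H_p(\sigma)/N$ is within any given distance of $-m/\sqrt p$. The density of $X$ is positive at $0$, so binomial tail bounds on dyadic scales give
\begin{equation}\label{e:soft}
\#\{i:X_i(\sigma)\le t\}\ge ctN\qquad\text{for all }N^{-1/2}\le t\le1
\end{equation}
with $\Prob_\sigma$-probability at least $1-e^{-c\sqrt N}$.

Finally, the standard bound on the norm of a Gaussian tensor shows that the polynomial $H_p$ is $c'\sqrt N$-Lipschitz on the ball of radius $2\sqrt N$, with probability at least $1-e^{-2N}$. Since $\alpha<\ln2$, such an event is exponentially likely under $\Prob_\sigma$ as well.

\section{Barrier trees and their shapes}\label{s:tree}

The barrier tree is built by inserting the configurations in order of increasing energy and following the connected components \cite{Flamm}. A local minimum starts a new component and becomes a leaf. A configuration that joins two components creates an internal node. If it joins more than two, the others are attached one at a time to the component with the deepest minimum. For even $p$, the ties between $s$ and $-s$ are broken arbitrarily. Theorem~\ref{t:p} below holds for any resolution of multiple mergers and ties.

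Let $h_l$ be the distance of leaf $l$ from the root. For an internal node $i$, let $r_i\ge s_i$ be the numbers of leaves in its two subtrees, and let $m_i$ be its largest distance to a leaf below it. As in \cite{HFS}, $H$ and $\sigma_H$ are the mean and standard deviation of the $h_l$, and
\[
C=\frac{2}{(n-1)(n-2)}\sum_i(r_i-s_i),\qquad B_1=\sum_{i\ne\rm root}\frac1{m_i}.
\]
We have $\sum_i(r_i+s_i)=nH$. Also $\sum_is_i\le n\log_2n$, because a leaf lies on the smaller side of at most $\log_2n$ nodes. Hence every binary tree satisfies (compare \cite{BFJ})
\begin{equation}\label{e:CH}
C=2H/n+O(\ln n/n).
\end{equation}

\section{Results}\label{s:res}

\begin{theorem}\label{t:p}
For every $p\ge2$ there is $c>0$ such that, with probability tending to one, the barrier tree of $H_p$ has the following properties.
\begin{enumerate}
\item There is a path from the root to a leaf such that all but $e^{-c\sqrt N}n$ leaves are children of distinct nodes of this path. For each of these leaves, the parent is the saddle at its lowest neighbor.
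\item Up to errors $O(e^{-c\sqrt N})$,
\[
C=1,\qquad \frac Hn=\frac12,\qquad\frac{\sigma_H}n=\frac1{\sqrt{12}},\qquad \frac{B_1}n=0 .
\]
\end{enumerate}
\end{theorem}

In particular, for almost all pairs of minima $s,t$, the energy of the saddle between them is exactly $\max\{\min_iH_p(s^i),\min_iH_p(t^i)\}$, however far apart they are.

For $t>1$ let $\theta(t)$ be the positive solution of $\theta=1-e^{-t\theta}$.

\begin{theorem}\label{t:rem}
For the REM the following limits hold in probability:
\[
\frac Hn\to h_*=\int_1^\infty t\,\theta(t)^2e^{-t}\,dt,\qquad C\to2h_*<1,\qquad
\frac{\max_lh_l}{n}\to2\zeta(3)-\zeta(2).
\]
\end{theorem}

The three limits are approximately $0.45$, $0.90$ and $0.76$.

Theorem~\ref{t:p} rests on three propositions. The first allows us to pass from $\Prob_\sigma$ to the minima of a typical sample. The second describes the neighborhood of a minimum, and the third provides a valley common to almost all minima.

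\begin{proposition}\label{p:count}
$\displaystyle\lim_{\delta\downarrow0}\limsup_{N\to\infty}\Prob(n<\delta\,\E n)=0$.
\end{proposition}

\begin{proposition}\label{p:local}
There is $\eps>0$ such that the following holds with $\Prob_\sigma$-probability at least $1-e^{-c\sqrt N}$. Let $\sigma'$ be the lowest neighbor of $\sigma$. Then $\sigma'$ has a lower neighbor other than $\sigma$. Each such neighbor is joined, by a path strictly below $H_p(\sigma')$, to every $y$ with $d(y,\sigma)\le\eps N$ and $H_p(y)<H_p(\sigma)$.
\end{proposition}

\begin{proposition}\label{p:global}
For every $\eps>0$ there is a configuration $y_*$, depending only on the couplings and on independent auxiliary randomness, with the following property. Uniformly in $\sigma$, it is exponentially likely under $\Prob_\sigma$ that a path strictly below $H_p(\sigma)$ joins $y_*$ to some $y$ with $d(y,\sigma)\le\eps N$.
\end{proposition}

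\begin{proof}[Proof of Theorem~\ref{t:p}]
Call a minimum \emph{good} if the conclusions of Propositions \ref{p:local} and \ref{p:global} hold for it. The expected number of other minima is at most $e^{-c\sqrt N}\E n$. By Markov's inequality and Proposition~\ref{p:count}, with probability tending to one their number is at most $\delta n$, where $\delta=e^{-c\sqrt N/2}$, and $n$ is exponentially large.

Let $s_*$ be a minimum reached from $y_*$ by descent. A good minimum $\sigma$ is a component by itself until $\sigma'$ is inserted. At that moment $\sigma'$ joins exactly two components, namely $\{\sigma\}$ and the component of $s_*$. The parent of $\sigma$ is therefore an ancestor of $s_*$, and different good minima have different parents. This proves the first part.

The heights of the good leaves are distinct integers in $[1,n]$, and the other heights lie in the same range. This gives $H$ and $\sigma_H$, and \eqref{e:CH} gives $C$. The $j$th lowest parent of a good leaf has $m_i\ge j$, so $B_1\le\delta n+1+\ln n$.
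\end{proof}

\section{The number of leaves}\label{s:count}

Here we prove Proposition~\ref{p:count}. Let $J'$ be a copy of the couplings having correlation $r\in[0,1]$ with $J$, and put
\[
\mathcal K_N(r)=\E[n(J)n(J')]/(\E n)^2 .
\]

\begin{lemma}\label{l:K}
$\mathcal K_N$ converges on $[0,1]$ to a function $\mathcal K$ that is analytic in a neighborhood of $[0,1]$.
\end{lemma}

\subsection{Pairs of minima}

By gauge symmetry take $\sigma=\mathbf1$. Let $\tau$ have overlap $q=N^{-1}\sum_i\tau_i$ with it. Let $X_i$ be the fields of $\sigma$ for $J$, and $Y_i$ those of $\tau$ for $J'$. If $\Pi(q,r)$ is the probability that all these fields are positive, then $\mathcal K_N(r)$ is the average of $\Pi(q,r)/\pi_N^2$ over $\tau$.

Split the sites into the two blocks $\tau_i=\pm1$. Counting the sets $e$ that contain given sites, we find for $i\ne j$
\[
\E X_iY_j=r\gamma\tau_i\tau_j\,(q^{p-2}+O(1/N)).
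\]
For $i\neq j$ in the same block we also find
\[
\rho_\pm:=\E X_iY_i-\E X_iY_j=\pm rq^{p-1}+O(1/N).
\]
By exchangeability, the deviations of $(X_i,Y_i)$ from their block means are independent of those means and of the other block. They are distributed as the deviations in a sample of independent standard Gaussian pairs with correlation $\rho_\pm$. Thus
\begin{equation}\label{e:Pi}
\Pi(q,r)=\E\big[g_+(\bar X_+,\bar Y_+)\,g_-(\bar X_-,\bar Y_-)\big],
\end{equation}
where $g_\pm(x,y)$ is the probability that such a sample is entirely positive, given that its means are $x,y$. The functions $g_\pm$ are increasing and symmetric, and they are log-concave by Pr\'ekopa's theorem. In particular $g_\pm(x,y)\le g_\pm(u,u)$ for $u=(x+y)/2$.

Let $\Phi_2(h;\rho)$ be the probability that both members of a standard pair are below $h$. Suppose that
\begin{equation}\label{e:aff}
\ln\Phi_2(h;\rho_\pm)\le-a_\pm+b_\pm h\quad\text{for all }h,\qquad 0\le b_\pm\le c' .
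\end{equation}
Consider a block of size $k$, and put $v=(1+\rho)/2$. Shift an unconditioned sample by $h=u-bv+k^{-1/2}$. Both of its means then exceed $u$ with probability at least $c\,\Phi(-b\sqrt{vk})$, and it is entirely positive with probability $\Phi_2(h;\rho)^k$. Hence
\[
g(u,u)\le\exp\{k(-a+bu-b^2v/2)+O(\sqrt k)\}.
\]
Inserting this in \eqref{e:Pi} and taking the Gaussian expectation gives
\begin{equation}\label{e:Psi}
\frac1N\ln\Pi\le\Psi+o(1),\qquad
\Psi=-\av a+\frac{p-1}4\Big(\av b^2+rq^{p-2}\av{\tau b}^2\Big),
\end{equation}
where $\av\cdot$ is the average over blocks, with weights $(1\pm q)/2$. The majorants used below vary continuously with $\rho$, so we may put $\rho_\pm=\pm rq^{p-1}$ in them. We claim that they can be chosen so that
\begin{equation}\label{e:gap}
\Psi+2\alpha\le\mathcal I(q)-\frac{q^2}{50},\qquad
\mathcal I(q)=\sum_\pm\frac{1\pm q}2\ln(1\pm q)\ge\frac{q^2}2+\frac{q^4}{12}+\frac{q^6}{30}.
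\end{equation}
For even $p$ it is enough to consider $q\ge0$.

\emph{The case $p\ge3$.} Here $\mu\ge0.76$, so $\ell\le0.26$ and $\lambda\mu\le\phi(1)/\Phi(0.76)\le0.312$. For $\rho\le0$ we have $\Phi_2\le\Phi^2$, and for $\rho\ge0$ hypercontractivity \cite{Nelson} gives $\Phi_2\le\Phi^{2/(1+\rho)}$. We combine these bounds with $\ln\Phi(h)\le-\ell+\lambda(h-\mu)$.

For $q\ge0$ put $D=1.21q^2$, which is at least $(1+q)\rho_+/(1+\rho_+)$. The powers of $\Phi$, multiplied by the block weights, may be taken as $1+q-D$ and $1-q$. Then
\begin{align*}
\Psi+2\alpha&=\ell D+\lambda\mu\big[D^2/4+rq^{p-2}(q-D/2)^2\big]\\
&\le q^2\big\{0.315+0.312\,[(0.605q)^2+q(1-0.605q)^2]\big\}\le0.48q^2,
\end{align*}
because the last square bracket increases on $[0,1]$ to a value below $0.523$. For odd $p$ and $q<0$ take $D=(1+q)\rho_+/(1+\rho_+)\le q^2$. The term with $q^{p-2}$ is then nonpositive, and the same bound holds.

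\emph{The case $p=2$.} Now $\lambda=\mu$, $0.256<\mu^2<0.2565$ and $0.6935<\Phi(\mu)<0.694$. Put $\rho=rq$ and $\Delta(\rho)=\Phi_2(\mu;\rho)/\Phi(\mu)^2-1$. The Hermite expansion $\Delta(\rho)=\sum_{k\ge1}c_k\rho^k$ has nonnegative coefficients, with
\[
c_1=\mu^2,\qquad c_2=\mu^4/2,\qquad \sum_kc_k=1/\Phi(\mu)-1<0.443 .
\]
By Jensen's inequality,
\[
\av{\ln(1+\Delta)}\le\ln(1+0.29q^2+0.153q^4)\le0.29q^2+0.111q^4 .
\]
In \eqref{e:aff} we use the tangent to the concave function $\ln\Phi_2$ at $h=\mu$. Its slope is $2\mu\beta(\pm\rho)$, where
\[
\beta(\rho)=\frac{\Phi(\mu t(\rho))}{\Phi(\mu)(1+\Delta(\rho))},\qquad t(\rho)=\sqrt{\frac{1-\rho}{1+\rho}} .
\]
Write $\frac{1+q}2(1-\beta(\rho))=x\rho$ and $\frac{1-q}2(\beta(-\rho)-1)=y\rho$. Then
\[
\Psi+2\alpha=\av{\ln(1+\Delta)}+\mu^2q^2\big[r^2(x-y)^2+r(1-r(x+y))^2\big].
\]
By concavity, $\Phi(\mu t)/\Phi(\mu)$ is at most $1+\mu^2(t-1)$ for $t\ge0$, and at least $1-0.28(1-t)$ for $0\le t\le1$. Moreover,
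\begin{gather*}
1-\rho\le t(\rho)\le1-0.8\rho,\qquad 1\le t(-\rho)\le1/(1-\rho),\\
0.25\rho\le\Delta(\rho)\le0.443\rho,\qquad-0.443\rho\le\Delta(-\rho)\le0 .
\end{gather*}
It follows that $0.36\rho\le1-\beta(\rho)\le0.73\rho$ and $0\le(1-\rho)(\beta(-\rho)-1)\le0.7\rho$. So $(x,y)$ lies in $[0.18,0.73]\times[0,0.35]$. The square bracket is convex in $(x,y)$, and at each of the four corners it is at most $0.71$ for all $r\in[0,1]$. Hence $\Psi+2\alpha\le0.473q^2+0.111q^4$, which implies \eqref{e:gap}.

\subsection{Small overlaps}

\begin{proof}[Proof of Lemma~\ref{l:K}]
An overlap $q$ has probability at most $e^{-N\mathcal I(q)}$. By \eqref{e:gap}, overlaps outside any fixed neighborhood of $0$ make an exponentially small contribution to $\mathcal K_N$.

For $\rho$ near $0$ and $z$ near $(m,m)$, shift the Gaussian pairs so that their mean, conditioned on positivity, is $z$. The shift is analytic in $(z,\rho)$, and it does not change $g$. By Bayes' formula, $g(z)$ is the probability that the shifted sample is positive, multiplied by the ratio of the conditioned and unconditioned densities of its mean at $z$. The local central limit theorem therefore gives, uniformly,
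\[
g(z)=(A(z,\rho)+o(1))\,e^{-kR(z,\rho)},
\]
with $A>0$ and $R$ analytic, and $R$ convex in $z$.

The four block means have covariance $\Sigma/N$. Both $\Sigma$ and $\rho_\pm$ are rational functions of $(q,1/N,r)$, regular at $q=1/N=0$. Write the means as $\Sigma^{1/2}Z/\sqrt N$, with $Z$ standard Gaussian, and apply Laplace's method to \eqref{e:Pi} in the variable $Z$. Log-concavity controls the tails.

If $\bar R$ denotes the weighted sum of the two rate functions, the saddle point solves $z+\Sigma\nabla\bar R(z)=0$. The Jacobian $I+\Sigma\nabla^2\bar R$ has determinant at least $1$, even if $\Sigma$ is singular. At $q=1/N=0$ we have $\rho_\pm=0$, and $r$ can affect only the covariance between $\bar X_+-\bar X_-$ and $\bar Y_+-\bar Y_-$. The solution is then $z=(m,m,m,m)$, and the exponent does not depend on $r$. The implicit function theorem and the identity $\Pi(q,0)=\pi_N^2$ now give, uniformly for small $q$,
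\[
\Pi(q,r)/\pi_N^2=(A_1(q,r)+o(1))\,e^{NW(q,1/N,r)} .
\]
Here $A_1>0$ and $W$ are analytic near $q=1/N=0$, $r\in[0,1]$, and $W(0,0,r)=0$.

By \eqref{e:gap}, $W(q,0,r)\le\mathcal I(q)-q^2/50$ for both signs of $q$. Therefore
\[
NW=\psi(r)Nq^2+\chi(r)+O(N|q|^3+|q|+1/N),
\]
with $\psi,\chi$ analytic and $\psi\le0.48$. Since $\sqrt Nq$ is asymptotically standard Gaussian and has Gaussian tail bounds, we obtain $\mathcal K(r)=A_1(0,r)e^{\chi(r)}(1-2\psi(r))^{-1/2}$.
\end{proof}

\subsection{From analyticity to a lower bound}

\begin{proof}[Proof of Proposition~\ref{p:count}]
Expand $n/\E n$ in Hermite polynomials of the couplings. Then $\mathcal K_N(r)=\sum_ka_{N,k}r^k$, where $a_{N,k}\ge0$ is the squared norm of the part of degree $k$. By Vitali's theorem, $a_{N,k}$ tends to the Taylor coefficient $a_k$ of $\mathcal K$. Since $\mathcal K$ is analytic at $1$, Pringsheim's theorem shows that $\sum a_kr^k$ has radius of convergence greater than $1$. Also $\mathcal K_N(1)\to\sum a_k$.

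Truncating at a degree $d_N$ that tends to infinity slowly enough, we obtain polynomials $f_N$ with
\[
\|f_N-n/\E n\|_2\to0,\qquad\sum_{k\le d_N}a_{N,k}r_0^k\le c'\quad\text{for some }r_0>1 .
\]
For independent $J,J'$ put $\Theta_N(z)=f_N(J\cos z+J'\sin z)$. Then
\[
\E|\Theta_N(z)|^2=\sum_{k\le d_N}a_{N,k}\cosh^k(2\,\mathrm{Im}\,z)
\]
is bounded in a strip around the real axis. The $\Theta_N$ are thus tight as random holomorphic functions. Any limit $\Theta$ is stationary on the real axis and has mean $1$, and $\Theta(0)$ and $\Theta(\pi/2)$ are independent.

A nonzero holomorphic function has isolated zeros. By stationarity and Fubini's theorem, $\omega=\Prob(\Theta(0)=0)$ therefore equals $\Prob(\Theta\equiv0)$. Independence gives $\omega\le\omega^2$, and the mean excludes $\omega=1$. Hence no limit law of $n/\E n$ has an atom at $0$.
\end{proof}

\section{The neighborhood of a local minimum}\label{s:local}

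Take $\sigma=\mathbf 1$ and write $d(z)=d(z,\sigma)$. The next lemma says that configurations close to $\sigma$ share a steep direction of descent with any two of their neighbors.

\begin{lemma}\label{l:desc}
There is $\eps_0>0$ such that the following holds with $\Prob_\sigma$-probability at least $1-e^{-c\sqrt N}$. Let $1\le d(z)\le\eps_0N$, and let $z',z''\ne\sigma$ be neighbors of $z$, possibly equal. Then there is a site $l$ at which all three agree with $\sigma$ and
\[
X_l(z),\ X_l(z'),\ X_l(z'')\le-\sqrt{d(z)/N}.
\]
\end{lemma}

\begin{proof}
Condition on the fields $X(\sigma)=x$, where $x$ is positive, $|x|^2\le c'N$ and \eqref{e:soft} holds. Fix $z,z',z''$, put $t=\sqrt{d(z)/N}$, and let $L$ be the set of sites where all three agree with $\sigma$. For $l\in L$ let $W_l\in\mathbb R^3$ have the components $X_l(w)-X_l(\sigma)$, for $w=z,z',z''$.

Before conditioning, the vectors $(X_l(\sigma),W_l)$, $l\in L$, are exchangeable. Their deviations from the mean are distributed as those of an independent Gaussian sample $(\xi_l,\eta_l)$. These deviations are independent of the mean and of the fields $X_i(\sigma)$, $i\notin L$. For distinct $l,l'\in L$ and $w,w'\in\{\sigma,z,z',z''\}$,
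\[
\E X_l(w)X_l(w')-\E X_l(w)X_{l'}(w')=1-2(p-1)d(w,w')/N+O(t^4).
\]
Thus $\E\xi^2=1$, $\E\,\xi\eta=O(t^2)$, and
\begin{equation}\label{e:eta}
\E\,\eta^w\eta^{w'}=2(p-1)\,[d(w)+d(w')-d(w,w')]/N+O(t^4).
\end{equation}
After conditioning we therefore have
\[
W_l=\bar W+O(t^2)(x_l-\bar x)+\tilde\eta_l-\bar{\tilde\eta},
\]
where bars denote means over $L$, and the $\tilde\eta_l$ are independent centered Gaussians that still satisfy \eqref{e:eta}.

Only the sets $e$ that meet the reversed spins contribute to $\bar W$, so its unconditioned variance is $O(t^2/N)$. The covariance of $X(\sigma)$ is at least the identity. Hence the conditional mean of $\bar W$ is $O(t|x|/\sqrt N)=O(t)$. It is thus exponentially likely that $|\bar W|+|\bar{\tilde\eta}|\le c't$.

On this event, a site $l\in L$ with $x_l\le t$ has the required property as soon as all three components of $\tilde\eta_l$ are below $-c''t$, for a suitable constant $c''$. By \eqref{e:eta}, each component has variance $O(t^2)$ and covariance at least $ct^2$ with $\tilde\eta^z_l$. Conditioning on $\tilde\eta^z_l$ shows that all three are below $-c''t$ with probability at least $c$.

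If $\eps_0$ is small, \eqref{e:soft} supplies at least $ctN$ such sites in $L$. The triple thus fails with probability at most $e^{-ctN}$, where $c$ does not depend on $\eps_0$. Finally, for small $\eps_0$,
\[
\sum_{1\le d\le\eps_0N}N^2\binom Nd e^{-c\sqrt{dN}}\le e^{-c\sqrt N/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
The lemma, applied to $z=\sigma'$, gives a lower neighbor other than $\sigma$. Join any such neighbor to $y$ by a path that avoids $\sigma$ and stays within distance $\eps N$ of it. Put
\[
\Lambda(z)=H_p(z)+\frac{d(z)^{3/2}}{3\sqrt N}.
\]
By the Lipschitz bound, $\Lambda\le H_p(\sigma)+c'\sqrt\eps N$ along the path. Choose $\eps$ so small that this inequality, together with $H_p(z)\ge H_p(\sigma)$, forces $d(z)\le\eps_0N$.

Suppose that a highest vertex $z$ of the path has energy at least $H_p(\sigma')$. It is then an interior vertex, and the lemma applies to it and its two neighbors $z',z''$ on the path. Replace the segment $z',z,z''$ by
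\[
z',\ (z')^l,\ z^l,\ (z'')^l,\ z'' .
\]
The three new vertices differ from $\sigma$. Their distance from $\sigma$ is at most $d(z)+2$, and their energy is at most $H_p(z)-2\sqrt{d(z)/N}$. Since $(d+2)^{3/2}-d^{3/2}<6\sqrt d$ for $d\ge1$, the maximum of $\Lambda$ on the path does not increase, and the operation can be repeated.

Each operation replaces one visit to the highest energy by visits to lower energies. There are finitely many energies, so the process ends with a path strictly below $H_p(\sigma')$.
\end{proof}

\section{Paths to a common valley}\label{s:paths}

To prove Proposition~\ref{p:global} we shrink $\sigma$ to the point $a\sigma$ of the solid cube and return from there to a corner of low energy. As $a$ decreases to $0$, this corner moves from the vicinity of $\sigma$ to a region unrelated to $\sigma$. The return is described by a scalar process.

Fix $a_1<1$. Let $Z_0,Z_1,\dots$ be independent standard Gaussians, independent of $X$. A \emph{plan} with $K$ steps assigns to each $a\in[0,a_1]$ variables
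\[
M_0=a,\qquad M_k=f_k^a(X,Z_0,\dots,Z_{k-1})\in[-1,1],\quad1\le k\le K,
\]
that form a martingale in their own filtration. We require that $q_k=\E M_k^2$ increase strictly with $k$, that $M_k$ be continuous in $a$ in $L^2$, and that $f_k^0$ not involve $X$. Put
\[
G_0=a^{p-1}(X-m),\qquad G_k=G_{k-1}+\sqrt{q_k^{p-1}-q_{k-1}^{p-1}}\;Z_k .
\]
The \emph{value} of the plan is
\begin{equation}\label{e:val}
\mathcal V(a)=ma^p+p\sum_{k=0}^{K-1}\E[G_k(M_{k+1}-M_k)].
\end{equation}

\begin{lemma}\label{l:plan}
For every $p\ge2$ and $a_1<1$ there is a plan with $\mathcal V>m$ on $[0,a_1]$.
\end{lemma}

We prove this lemma in the next section.

\begin{proof}[Proof of Proposition~\ref{p:global}]
We may assume $\eps<1$. Take such a plan with $a_1=1-\eps$. In this proof, a random error $o(N)$ or $o(\sqrt N)$ is one that is exponentially likely to be smaller than any fixed positive multiple of $N$ or $\sqrt N$.

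\emph{Preparation.} Fix a small $\delta>0$. Replace the $f_k^a$ by bounded Lipschitz functions with the same means, at $L^2$ distance at most $\delta$. We do this at finitely many values of $a$, keeping $f_k^0$ free of $X$, and interpolate linearly. The numbers $q_k$ are left unchanged. Constants in $O(\delta)$ will depend on the plan but not on these approximations.

Write $F=-H_p$. By adding independent terms with repeated indices, complete $F$ to
\[
\tilde F(x)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p}T_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},
\]
where $T$ has independent standard Gaussian entries. Its covariance is $N(x\cdot x'/N)^p$. As in section~\ref{s:land}, we may assume that $\tilde F/\sqrt N$ and $\nabla\tilde F$ are $c'$-Lipschitz on the ball of radius $2\sqrt N$. The difference $\tilde F-F$ has bounded variance on $[-1,1]^N$, so a net argument shows that it is $o(N)$ uniformly there.

Condition on $\nabla F(\sigma)=g$, where $g_i=(\sqrt p+o(1))\sigma_iX_i(\sigma)$. The linear maps $T\mapsto\nabla F(\sigma)$ and $T\mapsto\nabla\tilde F(\sigma)$ differ by $O(N^{-1/2})$ in operator norm, and their $N$ singular values are bounded above and below. By the Gaussian regression formula, we can couple $T$, at Euclidean distance $o(\sqrt N)$, with a tensor conditioned on $\nabla\tilde F(\sigma)=g$. This changes $\tilde F$ by $o(N)$ and $\nabla\tilde F$ by $o(\sqrt N)$. We work with the second tensor; the stability noted below transfers the conclusions to the first.

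\emph{The iteration.} Let $z_0$ be an auxiliary standard Gaussian vector. The parameters are $a$ and a sign vector $s$, with $s=\sigma$ whenever $a>0$. Let $P_k$ be the projection onto the orthogonal complement of $\sigma,x_1,\dots,x_k$. Starting from $x_0=a\sigma$, set
\begin{align*}
u_{k+1,i}&=s_i\,f^a_{k+1}\big(X_i(\sigma),s_iz_{0,i},\dots,s_iz_{k,i}\big),\\
x_{k+1}&=x_k+\sqrt{N(q_{k+1}-q_k)}\;\frac{P_ku_{k+1}}{|P_ku_{k+1}|},\\
z_{k+1}&=\frac{P_{k+1}\big(\nabla\tilde F(x_{k+1})-\nabla\tilde F(x_k)\big)}{\sqrt{p(q_{k+1}^{p-1}-q_k^{p-1})}} .
\end{align*}

The point $x_{k+1}$ depends only on those components of $T$ with at most one index in the range of $P_k$. For $y$ in that range, the remainder
\[
\tilde F(x_k+y)-\tilde F(x_k)-\nabla\tilde F(x_k)\cdot y
\]
involves only the other components. Given the past, it is therefore a centered Gaussian field with covariance $N[(q_k+v)^p-q_k^p-pq_k^{p-1}v]$, where $v=y\cdot y'/N$. Two facts follow. The remainder at $y=x_{k+1}-x_k$ is $o(N)$. Also, $z_{k+1}$ is conditionally standard Gaussian on the range of $P_{k+1}$. Up to errors $o(\sqrt N)$, the $z_k$ are thus independent standard Gaussian vectors, independent of $g$.

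By the law of large numbers, with exponential error bounds, the normalized inner products of $\sigma,u_1,\dots,u_K$ are within $O(\delta)$ of those of $1,M_1,\dots,M_K$. When $a=0$ this holds for any $s$, since the $f_k^0$ are centered. The martingale increments are orthogonal, and their norms are bounded below uniformly in $a$. Hence $|x_k-u_k|=O(\delta\sqrt N)$.

We have $\tilde F(x_0)=a^pg\cdot\sigma/p$. Moreover, $P_k\nabla\tilde F(x_k)$ is the projection of
\[
a^{p-1}g+\sum_{j=1}^k\sqrt{p(q_j^{p-1}-q_{j-1}^{p-1})}\,z_j .
\]
Summing the increments of $\tilde F$, we find that it is exponentially likely that
\begin{equation}\label{e:out}
\tilde F(x_K)=\frac N{\sqrt p}\big(\mathcal V(a)+O(\delta)\big),\qquad
\mathrm{dist}\big(x_K,[-1,1]^N\big)=O(\delta\sqrt N).
\end{equation}
By construction, $x_K\cdot\sigma=aN$.

\emph{A chain of outputs.} On these events all vectors have norm $O(\sqrt N)$, and $|P_ku_{k+1}|\ge c\sqrt N$. Each step is thus a Lipschitz operation, with coefficients continuous in $a$. So $x_K/\sqrt N$ is stable, uniformly in $N$, under small changes of $a$, of $s/\sqrt N$ and of $\nabla\tilde F/\sqrt N$.

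First lower $a$ from $a_1$ to $0$ with $s=\sigma$. Then, at $a=0$, change $s$ from $\sigma$ to $\mathbf1$, a small fraction of the signs at a time. With a number of steps independent of $N$, we obtain outputs that all satisfy \eqref{e:out}, consecutive ones being at distance at most $\delta\sqrt N$.

The last run involves $\sigma$ only through the projections. Let $x_*$ be the output of the same run with $\sigma$ omitted from the definition of $P_k$. The two outputs differ by $o(\sqrt N)$, provided that $u_k\cdot\sigma$ and $\nabla\tilde F(x_k)\cdot\sigma$ are $o(N)$. The first holds because the $f_k^0$ are centered.

For the second, note that the run uses only the restriction of $\tilde F$ to $\sigma^\perp$. If $p\ge3$, the field $x\mapsto\nabla\tilde F(x)\cdot\sigma$ on $\sigma^\perp$ is independent of this restriction and of $g$, and has variance $O(N)$. If $p=2$, it equals $g\cdot x$. In that case $g\cdot u_j=o(N)$, because $f_j^0$ is centered and does not involve $X$; hence $g\cdot x_k=o(N)$. We may therefore append to the chain the point $x_*$, which does not depend on $\sigma$.

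\emph{Rounding.} Let $U_i$ be auxiliary independent variables, uniform on $[-1,1]$. Round each point $x$ of the chain to $y_i=\mathrm{sign}(x_i-U_i)$, and let $y_*$ be the rounding of $x_*$. Since $F$ is multilinear, the mean of $F(y)$ is the value of $F$ at the point of the cube nearest to $x$. Concentration in Hamming distance and the Lipschitz bound show that the fluctuations of $F(y)$ are $o(N)$.

Consecutive roundings differ in $O(\delta N)$ spins. We join them by shortest paths, along which $F$ varies by $O(\sqrt\delta N)$. On the whole path,
\[
H_p\le-\frac N{\sqrt p}\Big(\min_{[0,a_1]}\mathcal V-O(\sqrt\delta)\Big)<H_p(\sigma)
\]
if $\delta$ is small. The path starts at distance $(\eps/2+O(\delta))N\le\eps N$ from $\sigma$ and ends at $y_*$.
\end{proof}

\section{Construction of the plans}\label{s:plans}

We now prove Lemma~\ref{l:plan}. A diffusion suffices for small $p$, and for large $p$ we use rare jumps. In both cases we bound the value from below, up to an error that vanishes as $K\to\infty$ uniformly in $a$, by a continuous function that exceeds $m$ on $[0,1)$. The lemma then follows by compactness.

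\subsection{Diffusive plans for $2\le p\le5$}

From \eqref{e:mu}, $m\le1.013,\ 1.15,\ 1.25,\ 1.33$ for $p=2,3,4,5$, and $\mu^2<4/3$ in all four cases.

Put $\eta=1-a$. If $a\le1/2$, let $b=a$. Otherwise let $b=1/2$ when $X$ is in the lowest fraction $2\eta$ of its distribution, and $b=1$ when it is not. In both cases $\E b=a$. Let $W$ be a Brownian motion, independent of $X$, with $W_{k/K}=(Z_0+\dots+Z_{k-1})/\sqrt K$. Define $\vartheta\le\infty$ by $b=2\Phi(\vartheta)-1$, and set
\[
Y_u=\E[\mathrm{sign}(W_1+\vartheta)\mid X,W_u],\qquad Q(u)=\E Y_u^2,\qquad M_k=Y_{k/K}\quad(k\ge1).
\]
This is a plan.

Define $U(2\Phi(z)-1)=2\phi(z)$. Then $dY_u=U(Y_u)(1-u)^{-1/2}dW_u$, and the coefficient has the constant mean $\bar U=\E U(b)$. Comparing the Gaussian measures of a square and its inscribed disc gives $U(0)(1-x^2)\le U(x)\le U(0)$. Hence $(\E U(Y_u))^2\ge(1-Q)\,\E U(Y_u)^2$, that is, $\bar U^2\ge(1-Q)Q'$.

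For $k\ge1$, the $k$th term of the sum in \eqref{e:val} is $\bar U[(q_k^{p-1}-q_{k-1}^{p-1})/K]^{1/2}$. By the Cauchy--Schwarz inequality, these terms add up to at least $\bar U\int_0^{1-1/K}[(Q^{p-1})']^{1/2}du$. Therefore
\begin{gather*}
\mathcal V(a)\ge ma^p+p\,\E[G_0b]+\Gamma(1-\E b^2)-o(1),\\
\Gamma(w)=p\sqrt{p-1}\int_0^w\sqrt u\,(1-u)^{p/2-1}du .
\end{gather*}
The gain $\Gamma$ is the one that Sellke \cite{Sellke} obtained from the Hessian.

For $a\le1/2$ we have $\E[G_0b]=0$. The substitution $z=1-(1-u)^{p/2}\le pu/2$ gives
\[
\Gamma(1-a^2)\ge\tfrac43\sqrt{2(p-1)/p}\;(1-a^p)^{3/2}.
\]
Since $1-a^p\ge3/4$, this is at least $1.15(1-a^p)$ for $p=2$, and at least $\frac43(1-a^p)$ for $p\ge3$. In each case it exceeds $m(1-a^p)$, as required.

Now let $a>1/2$. Since $x(\mu-x)\le1/3$, the density of $X$ divided by $x^{1/3}$ is decreasing. Its quantile function $x(u)$ therefore satisfies $x(vu)\le v^{3/4}x(u)$ for $v\le1$. Thus the lowest fraction $2\eta$ has mean at most $m(2\eta)^{3/4}$, and $\E[G_0b]\ge m\eta a^{p-1}(1-(2\eta)^{3/4})$. It remains to show that
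\begin{equation}\label{e:need}
mp(p-1)\int_0^\eta u(1-u)^{p-2}du+mp\,\eta a^{p-1}(2\eta)^{3/4}<\Gamma(3\eta/2),
\end{equation}
where the first term equals $m(1-a^p-p\eta a^{p-1})$.

Put $D=\int_0^\eta\sqrt u(1-u)^{p-2}du$. As $1-3u/2\ge(1-u)^2$ for $u\le1/2$, the right side of \eqref{e:need} is at least $(3/2)^{3/2}p\sqrt{p-1}\,D$. By Chebyshev's integral inequality, the integral on the left is at most $\frac34\sqrt\eta\,D$. By Jensen's inequality,
\[
D\ge\tfrac23\eta^{3/2}(1-3\eta/5)^{p-2}\ge\tfrac23\eta^{3/2}a^{3(p-2)/5}.
\]
Finally, we bound the convex function $a^{(2p+1)/5}$ by its chord on $[1/2,1]$. The ratio of the two sides of \eqref{e:need} is then at most
\[
R(\eta)=k_1\sqrt\eta+k_2\,\eta^{1/4}(1-k_3\eta)
\]
whenever $k_1\ge0.4083\,m\sqrt{p-1}$, $k_2\ge1.3732\,m/\sqrt{p-1}$ and $0\le k_3\le2(1-2^{-(2p+1)/5})$. The function $R$ is concave. Table~\ref{tab} shows that its tangent at $\eta_0=(3/4)^4$ stays below $1$ on $[0,1/2]$, which proves \eqref{e:need}.

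\begin{table}[ht]
\centering
\begin{tabular}{cccccr}
\hline\hline
$p$&$k_1$&$k_2$&$k_3$&$R(\eta_0)$&$R'(\eta_0)$\\
\hline
2&0.414&1.392&1.00&0.947&$-0.112$\\
3&0.665&1.117&1.24&0.883&$-0.045$\\
4&0.884&0.992&1.42&0.907&$0.053$\\
5&1.087&0.914&1.56&0.959&$0.171$\\
\hline\hline
\end{tabular}
\caption{Admissible coefficients of $R$, with its value and slope at $\eta_0$ to three decimals.}\label{tab}
\end{table}

\subsection{Jump plans for $p\ge6$}

Put
\[
t_k=a^2+\frac kK(1-a^2),\qquad S(t)=\frac{(1+a)^2}{1+2a+t}.
\]
We define decreasing events $A_k$ with $\Prob(A_k)=S(t_k)$. The event $A_0$ is certain, and $A_1$ is obtained by discarding the lowest values of $Z_0$. For $k\ge1$, $A_{k+1}$ is obtained from $A_k$ by discarding the lowest values of $G_k$. Set
\[
M_k=\frac{1+a}{S(t_k)}\,\mathbf1_{A_k}-1 .
\]
This is a plan with $q_k=t_k$ and $M_K=\pm1$. Since $(G_k)$ is a centered martingale, the sum in \eqref{e:val} equals
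\[
\E[G_{K-1}M_K]=-2\sum_{k=1}^{K-1}\E[G_k;A_k\setminus A_{k+1}].
\]
We shall show that, for large $K$,
\begin{equation}\label{e:kill}
Y_k:=G_k/t_k^{(p-1)/2}\le-m\quad\text{on }A_k\setminus A_{k+1},\qquad k\ge1 .
\end{equation}
Granting this, we have
\[
\mathcal V(a)\ge ma^p+2pm\int_{a^2}^1t^{(p-1)/2}(-S'(t))\,dt-o(1).
\]
If $-S'(t)$ were replaced by $1/(4\sqrt t)$, the first two terms would add up to exactly $m$. But
\[
S(t)-S(1)-\frac{1-\sqrt t}2=\frac{(1-\sqrt t)^2(\sqrt t-a)}{2(1+2a+t)}
\]
is positive on $(a^2,1)$ and vanishes at both ends. Integration by parts shows that the two terms add up to more than $m$, as required.

To prove \eqref{e:kill}, put $Y_0=X-m$. Then $(Y_k)$ is an Ornstein--Uhlenbeck process, in which the step from $Y_{k-1}$ to $Y_k$ has duration $\frac{p-1}2\ln(t_k/t_{k-1})\le\infty$. We control its tail by a parabolic cylinder function, as in the study of square-root boundaries \cite{Breiman}. Let $\kappa=1/(p-1)$ and
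\[
w(x)=\int_0^\infty v^{-\kappa}\phi(x+v)\,dv,\qquad\psi=-w'/\phi .
\]
Integration by parts gives $w''+xw'=-\kappa w$, and hence $\psi'=\kappa w/\phi>0$.

\emph{We first show that $\psi(-m)>0$.} With $I_j=\int_0^\infty v^{j-\kappa}e^{-v^2/2}dv$,
\[
\psi(-m)=I_1-\kappa\int_0^m\sum_{j\ge0}I_j\frac{y^j}{j!}\,dy .
\]
At $\kappa=0$ we would have $I_1=1$, and the series would be $g(y)=\Phi(y)/\phi(y)$. For $j\ge1$ the ratio $I_j/I_1$ is nonincreasing in $\kappa$, and $I_0=I_2/(1-\kappa)$. It is therefore enough that
\begin{equation}\label{e:g}
\int_0^mg(y)\,dy+\sqrt{\frac\pi2}\,\frac m{p-2}<p-1 .
\end{equation}
For $p\ge6$ we have $\mu\ge1.15$. Thus $\lambda\mu\le\phi(1)/\Phi(1.15)\le0.28$, $\lambda^2\le0.056$ and $m\le1.2\mu$. On $[\mu,m]$ we have $(\ln g)'\le y+\lambda$, so $g(m)\le1.44\,g(\mu)$, where $g(\mu)=1/\lambda$. Since $g$ is convex, trapezoids on $[0,\mu]$ and $[\mu,m]$ bound the left side of \eqref{e:g} by
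\[
\frac{p-1}2+1.004\mu+1.22\le\frac{p-1}2+0.54\sqrt{p-1}+1.22<p-1 .
\]

\emph{Next we construct a tail bound preserved by the process.} Let $u(x)=w(x)/w(-m)$ for $x\ge-m$, and $u(x)=1$ otherwise. This is the tail of a law with density proportional to $\phi\psi$ on $[-m,\infty)$. Its ratio to the density of $Y_0$ is proportional to $\psi(x)e^{\lambda x}$, which is increasing. Hence $\Prob(Y_0>x)\le u(x)$.

A step of duration $s$ takes the tail $u$ to $\E_xu(\Xi_s)$, where $\Xi$ is the diffusion with generator $\partial^2+x\partial$. The function $u$ is constant to the left of $-m$ and has negative slope to the right. So there is $s_0>0$ such that
\[
\E_{-m}u(\Xi_s)\le1-c\sqrt s\le e^{-\kappa s}\qquad(s\le s_0).
\]
From $x>-m$, the process $e^{\kappa s}u(\Xi_s)$ is a martingale until $\Xi$ hits $-m$. The strong Markov property gives $\E_xu(\Xi_s)\le e^{-\kappa s}u(x)$ for $x\ge-m$ and $s\le s_0$. In particular, short steps preserve the bound $u$ on the whole line. Iterating, we obtain for all $s\le\infty$
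\begin{equation}\label{e:step}
\E_xu(\Xi_s)\le e^{-\kappa\min(s,s_0)}u(x),\qquad x\ge-m .
\end{equation}

\emph{Finally we compare this decay with the fraction discarded.} The fraction retained at step $k\geq1$ is
\[
\rho_k=\frac{S(t_{k+1})}{S(t_k)}\ge\frac{1+2a+t_{k-1}}{1+2a+t_k}\ge\max\Big\{\sqrt{t_{k-1}/t_k},\,1-\frac1K\Big\}.
\]
For large $K$ this is at least the factor in \eqref{e:step} for the step from $Y_{k-1}$ to $Y_k$.

Suppose that $\Prob(Y_{k-1}>x\mid A_k)\le u(x)$ for all $x$. This holds for $k=1$, as $A_1$ is independent of $Y_0$. Since $Z_k$ is independent of $(Y_{k-1},A_k)$, \eqref{e:step} gives
\[
\Prob(Y_k>x\mid A_k)\le\rho_ku(x),\qquad x\ge-m .
\]
Taking $x=-m$ shows that all discarded values are at most $-m$. Dividing by $\rho_k$ gives $\Prob(Y_k>x\mid A_{k+1})\le u(x)$. By induction \eqref{e:kill} holds, which completes the proofs of Lemma~\ref{l:plan} and Theorem~\ref{t:p}.\qed

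\section{The random energy model}\label{s:rem}

\begin{proof}[Proof of Theorem~\ref{t:rem}]
Only the order of the energies matters, so we replace them by independent insertion times, uniform on $[0,N]$. At time $t$ the inserted vertices form a site percolation of density $t/N$. Put $\nu=2^N/N$.

Seen from a given vertex, the process converges locally to a branching process in which the insertion times of the children of each vertex form a Poisson process of rate $1$. Its survival probability at time $t$ is $\theta(t)$. Consider a sum, over all vertices, of a polynomially bounded quantity determined within a fixed distance. Its variance is $2^NN^{O(1)}=o(\nu^2)$, so it obeys a law of large numbers on the scale $\nu$. In particular $n/\nu\to1$.

\emph{The giant component.} Let $t_0=1+\eps$, with $\eps$ small. We use two published facts about time $t_0$. With probability tending to one there is exactly one component with more than $N^{10}$ vertices, and its size is of order $\nu$ \cite{BKL}. Also, with probability at least $1-e^{-\eps^2N/40}$, a given vertex has at least $\eps^2N/40$ neighbors in or adjacent to components of size at least $2^{(1-\eps)N}$ \cite[Lemma 2.3]{DK}. Let $\mathcal G_t$ be the component at time $t>t_0$ that contains the large component of time $t_0$.

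Take $t_0<t'<t$ and a fixed $K$. Suppose that a given vertex lies in a connected set of $K$ vertices at time $t'$. Apply the second fact to all vertices within distance $K$ of it. Outside an event of probability $o(1)$, averaged over the inserted vertices, the set then has at least $cKN$ neighbors in or adjacent to $\mathcal G_{t'}$. The insertions during $(t',t]$ join it to $\mathcal G_t$ with probability at least $1-e^{-cK(t-t')}$.

Letting $K\to\infty$ and then $t'\uparrow t$ gives $\E|\mathcal G_t|\ge(t\theta(t)-o(1))\nu$. The local limit gives the matching upper bound. So the expected number of vertices outside $\mathcal G_t$ that lie in components of size at least $K$ is $o(\nu)$, as $N\to\infty$ and then $K\to\infty$. In the counts below we may therefore replace membership of $\mathcal G_t$ by survival of the branching process.

\emph{Leaves and nodes.} A vertex inserted at time $x$ is a local minimum with limiting probability $e^{-x}$. Given this, it belongs to $\mathcal G_t$ with limiting probability $1-e^{-(t-x)\theta}$, where $\theta=\theta(t)$. Hence $\mathcal G_t$ contains $(L(t)+o(1))\nu$ leaves, with
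\[
L(t)=\int_0^te^{-x}\big(1-e^{-(t-x)\theta}\big)dx=\frac{\theta e^{-t}}{1-\theta}.
\]
The function $L$ increases continuously from $L(1)=0$ to $L(\infty)=1$.

Call the sequence of nodes at which components are attached to $\mathcal G_t$ the \emph{spine}. In the limit, a vertex inserted at time $t$ touches $\mathcal G_t$ with probability $\theta$. Independently, it touches a Poisson number of distinct finite components, with mean $t(1-\theta)$. For any $x>0$, the component $\mathcal G_t$ contains minima inserted before time $x$, while only $(x+o(1))\nu$ vertices are inserted that early. So $\mathcal G_t$ has the deepest minimum in all but $o(\nu)$ of these mergers, and each finite component creates its own node on the spine. Spine nodes are thus created at the limiting rate $\nu\,t\theta(1-\theta)$.

The number of leaves of $\mathcal G_t$, divided by $\nu$, is monotone and has a continuous limit. All subtrees attached to the spine after a fixed time $t_1>t_0$ therefore have $o(n)$ leaves. Their nodes contribute $o(n^2)$ to $nH=\sum_i(r_i+s_i)$. The nodes inside $\mathcal G_{t_1}$ and the spine nodes created after a time $t_2$ number at most $(L(t_1)+1-L(t_2)+o(1))n$. Letting $t_0,t_1\downarrow1$ and $t_2\to\infty$, we obtain
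\[
\frac Hn\to\int_1^\infty L(t)\,t\theta(1-\theta)\,dt=h_*,\qquad
\frac{\max_lh_l}n\to\ell_*=\int_1^\infty t\theta(1-\theta)\,dt .
\]
Substituting $t=-\ln(1-\theta)/\theta$ and integrating by parts gives
\[
\ell_*=\int_0^1\Big(\frac1\theta-\frac1{2\theta^2}\Big)\ln^2(1-\theta)\,d\theta=2\zeta(3)-\zeta(2)<0.76 .
\]
By \eqref{e:CH}, $C\to2h_*$. The subtrees rooted on the spine have distinct sizes, all at most $n$. Hence $2h_*\le1-(1-\ell_*)^2<0.943$.
\end{proof}

\section{Conclusions}

For every finite $p$, the barrier tree of the Ising $p$-spin model becomes a comb, apart from a vanishing fraction of its leaves. There are two reasons. A typical minimum has so many weak fields that no other minimum survives near it, and the valley that it joins is connected, below its own energy, to the valley joined by almost all the others. In the REM the first reason is absent: a positive fraction of the minima merge with each other before they reach the giant component. The limits $N\to\infty$ and $p\to\infty$ therefore cannot be interchanged for these statistics.

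These results clarify what the statistics of \cite{HFS} can classify. The difference in $C$ observed there between $p=2$ and $p=3$ is a finite-size effect, of order at most $e^{-c\sqrt N}$. The difference from the REM persists and, by \eqref{e:CH}, must also appear in $H/n$.

We have not shown that the error $e^{-c\sqrt N}$ is of the right order. Nor have we treated the fifth statistic, $B_2$, which is determined by the few saddles closest to the root. The question raised in \cite{HFS}, whether some natural disordered spin system has barrier trees as balanced as random trees, also remains open; our theorems exclude all the $p$-spin models and the REM.

\end{document}
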